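\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lexp}[2]{{}^{#2}#1}

\begin{document}

\title{On skew braces with infinite cyclic multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L.~Stefanello and S.~Trappeniers solved a problem of L.~Vendramin by showing that exactly three skew braces have an infinite cyclic multiplicative group.

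In this note, we give a short and self-contained proof of their theorem. It needs no structure theory of radical rings, no earlier classification of braces, and no bi-skew braces. In a last section, we also shorten the proof of their characterisation of brace blocks.
\end{abstract}

\maketitle

\section{Introduction}

Skew braces were introduced in~\cite{GV17}, following the work of W.~Rump on braces and radical rings~\cite{Rum07a}. A basic question about them is how far one of the two underlying groups determines the other. F.~Ced\'o, A.~Smoktunowicz, and L.~Vendramin showed that a brace with multiplicative group $\Z$ is trivial~\cite[Theorem 5.5]{CSV19}. On the other hand, they and T.~Nasybullov found a skew brace with multiplicative group $\Z$ and infinite dihedral additive group~\cite{CSV19,Nas19}. The complete list was asked for in~\cite[Problem 2.27]{Ven19}, and was obtained by L.~Stefanello and S.~Trappeniers in~\cite[Theorem 4.6]{ST23}.

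Their proof draws on several other results. For an abelian additive group, it combines theorems of J.~F.~Watters~\cite{Wat68} and of B.~Amberg and O.~Dickenschied~\cite{AD95} on adjoint groups of radical rings with the nilpotency of braces of prime power order~\cite{Rum07a}. In the general case, it uses a lemma of Nasybullov~\cite{Nas19} to find an infinite cyclic ideal. It then recognises a bi-skew brace by a criterion of A.~Caranti~\cite{Car20}, exchanges the two operations, and applies the classification of braces with additive group $\Z$~\cite{Rum07b}.

We keep from~\cite{ST23} the idea of passing to the ideal $A^2$, together with the computation from~\cite{Nas19} which shows that this ideal is abelian. The rest is replaced by two short arguments. The abelian case comes from a single polynomial relation, obtained by writing $\lexp{x}{\gamma(x)}$ as a power of a multiplicative generator $x$. In the nonabelian case, we note that the additive centre is trivial, and the operation can then be read off. Beyond basic algebra, the only fact we use is that an infinite finitely generated abelian group maps onto $\Z$.

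The problem also has an older history, in another language. An \emph{affine transformation} of a group is an automorphism followed by a translation, and a skew brace with cyclic multiplicative group gives an affine transformation with a single orbit; see Remark~\ref{rem: affine}. In these terms, the abelian case is~\cite[Theorem 1]{Sat71}. Moreover, D.~Jonah and B.~M.~Schreiber~\cite{JS75} determined all groups with such a transformation, the infinite ones being cyclic or dihedral, and the automorphisms which occur. We have consulted only the statements of these two works, so our comparison of proofs concerns~\cite{ST23}.

Section~\ref{sec: prelim} fixes the notation, and section~\ref{sec: classification} contains the proof of the classification. Section~\ref{sec: blocks}, which is independent of section~\ref{sec: classification}, gives a shorter route to the characterisation of brace blocks in~\cite[Theorems 6.2 and 6.4]{ST23}.

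\section{Preliminaries}\label{sec: prelim}

Everything in this section is standard; see~\cite{GV17}.

\begin{definition}
A \emph{skew brace} $(A,\cdot,\circ)$ consists of two group operations on a set $A$ which satisfy
\begin{equation}\label{eq: brace}
a\circ(b\cdot c)=(a\circ b)\cdot a^{-1}\cdot(a\circ c)\qquad(a,b,c\in A).
\end{equation}
It is a \emph{brace} if its \emph{additive group} $(A,\cdot)$ is abelian, and it is \emph{trivial} if the two operations are equal. The \emph{multiplicative group} is $(A,\circ)$.
\end{definition}

The two groups have the same identity $1$. We write $ab$ for $a\cdot b$. Powers and inverses are denoted by $a^n$ and $a^{-1}$ in $(A,\cdot)$, and by $a^{\circ n}$ and $\overline{a}$ in $(A,\circ)$.

The \emph{gamma function} of $A$ is defined by
\begin{equation}\label{eq: gamma}
a\circ b=a\cdot\lexp{b}{\gamma(a)}.
\end{equation}
The law~\eqref{eq: brace} says precisely that every $\gamma(a)$ is an automorphism of $(A,\cdot)$, and then the associativity of $\circ$ says that
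\begin{equation}\label{eq: hom}
\gamma(a\circ b)=\gamma(a)\gamma(b).
\end{equation}
Conversely, if $\gamma\colon A\to\Aut(A,\cdot)$ is a map for which~\eqref{eq: hom} holds, with $\circ$ defined by~\eqref{eq: gamma}, then $\circ$ is associative, has identity $1$, and has bijective left translations. Thus $(A,\cdot,\circ)$ is a skew brace.

By~\eqref{eq: gamma} and the equality $\overline{a}=\lexp{(a^{-1})}{\gamma(\overline{a})}$, a characteristic subgroup of $(A,\cdot)$ is also a subgroup of $(A,\circ)$.

Finally, we put
\[
a*b=a^{-1}(a\circ b)b^{-1}=\lexp{b}{\gamma(a)}\cdot b^{-1},
\]
and we write $A^2$ for the subgroup of $(A,\cdot)$ generated by all these elements.

\section{The classification}\label{sec: classification}

We first describe the three skew braces which appear.

\begin{example}\label{ex: three}
On $\Z$, put $i\cdot j=i+(-1)^ij$. The maps $f_i\colon s\mapsto i+(-1)^is$ form an infinite dihedral group, and $f_if_j=f_{i\cdot j}$, so $(\Z,\cdot)$ is a group. Negation is an automorphism of both $(\Z,\cdot)$ and its opposite group, and $i+j=i\cdot((-1)^ij)$. Hence $(\Z,\cdot,+)$ is a skew brace with $\gamma(i)=(-1)^i$. Reversing the operation $\cdot$ gives a second skew brace, since its gamma function at $i$ is $\gamma(i)$ followed by conjugation by $i$ in $(\Z,\cdot)$. The third is the trivial one, $(\Z,+,+)$.

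The three additive operations are distinct, as they send the pairs $(1,2)$ and $(2,1)$ to $-1$ and $3$, to $3$ and $-1$, and to $3$ and $3$, respectively. Each is preserved by $\Aut(\Z,+)=\{\pm\id\}$, so no two of these skew braces are isomorphic.
\end{example}

Two lemmas are needed to show that there are no others. The statement of the first is known~\cite{Sat71,CSV19}.

\begin{lemma}\label{lem: brace}
A brace with infinite cyclic multiplicative group is trivial.
\end{lemma}

\begin{proof}
Write the brace as $(A,+,\circ)$. Let $x$ generate $(A,\circ)$, put $t=\gamma(x)$, and consider the commutative subring $R=\Z[t,t^{-1}]$ of $\End(A,+)$. For $n\in\Z$, let
\[
p_n(X)=\frac{X^n-1}{X-1}\in\Z[X,X^{-1}].
\]
As $x\circ b=x+tb$ and $p_{n+1}=1+Xp_n$, induction in both directions gives $x^{\circ n}=p_n(t)x$. In particular $A=Rx$, so $R$ is infinite and an element of $R$ is determined by its value at $x$. Therefore
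\[
R=\{p_n(t)\mid n\in\Z\}.
\]
Since $1+(t-1)p_n(t)=t^n$, every element of $1+(t-1)R$ is a unit of $R$.

Now write $t=p_k(t)$. If $k=1$, then $t=1$, and $A$ is trivial by~\eqref{eq: hom}. Suppose that $k\ne1$. The Laurent polynomial $p_k(X)-X$ has all its coefficients in $\{0,\pm1\}$, and it is nonzero, as its value at $1$ is $k-1$. It vanishes at $t$, so $t$ and $t^{-1}$ are both integral over $\Z$. Thus $(R,+)$ is finitely generated and infinite. It then maps onto $\Z$, so no integer $m\ge2$ is a unit of $R$.

However, reducing $t=p_k(t)$ modulo $t-1$ shows that $k-1\in(t-1)R$. Hence the integer $1+|k-1|\ge2$ is a unit of $R$, a contradiction.
\end{proof}

The second lemma is also known; see~\cite[Proposition 2.1]{CSV19} and~\cite[Lemma 4.5]{Nas19}. We include the proof, which is Nasybullov's computation in the case at hand.

\begin{lemma}\label{lem: square}
Let $A$ be a skew brace with $(A,\circ)$ abelian. Then $A^2$ is an abelian normal subgroup of $(A,\cdot)$, and the projection onto $(A,\cdot)/A^2$ is also a homomorphism on $(A,\circ)$.
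\end{lemma}

\begin{proof}
Normality follows from $a*(bc)=(a*b)\,b\,(a*c)\,b^{-1}$, and the last claim from $a\circ b=a(a*b)b$. By~\eqref{eq: brace} and the commutativity of $\circ$,
\begin{align*}
(ab)\circ(cd)&=(c\circ(ab))\,b^{-1}a^{-1}\,(d\circ(ab))\\
&=(c\circ a)\,c^{-1}(c\circ b)b^{-1}\,a^{-1}(d\circ a)d^{-1}\,(d\circ b)\\
&=(a\circ c)(c*b)(a*d)(b\circ d).
\end{align*}
Exchanging $(a,b)$ with $(c,d)$ does not change the left-hand side or the two outer factors, and it exchanges the two inner factors. So $c*b$ and $a*d$ commute.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.6]{ST23}}]\label{thm: main}
Let $(A,\cdot,\circ)$ be a skew brace whose multiplicative group is infinite cyclic, with generator $x$. Then one of the following formulas holds for all $i,j\in\Z$:
\begin{align}
x^{\circ i}\cdot x^{\circ j}&=x^{\circ(i+j)},\label{eq: one}\\
x^{\circ i}\cdot x^{\circ j}&=x^{\circ(i+(-1)^ij)},\label{eq: two}\\
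x^{\circ i}\cdot x^{\circ j}&=x^{\circ(j+(-1)^ji)}.\label{eq: three}
\end{align}
\end{theorem}

\begin{proof}
Lemma~\ref{lem: brace} gives~\eqref{eq: one} when $(A,\cdot)$ is abelian, so suppose that it is not. By Lemma~\ref{lem: square}, $N=A^2$ is a subgroup of $(A,\circ)$, and the group $(A,\cdot)/N\cong(A,\circ)/N$ is generated by the class of $x$. In particular $N\ne\{1\}$. Thus $(N,\circ)$ is infinite cyclic, generated by $y=x^{\circ n}$, where $n$ is the index of $N$. As $(N,\cdot)$ is abelian, Lemma~\ref{lem: brace} shows that the two operations agree on $N$.

The nonabelian group $(A,\cdot)$ is therefore generated by $x$ and the infinite cyclic normal subgroup $N=\langle y\rangle$. This forces
\[
xyx^{-1}=y^{-1}.
\]
So the centre $Z(A,\cdot)$ contains $x^2$ and meets $N$ trivially. But the centre is characteristic, hence a subgroup of $(A,\circ)\cong\Z$, where any two nontrivial subgroups meet nontrivially. It follows that $Z(A,\cdot)=\{1\}$ and $x^2=1$. As $N\ne A$, we get $n=2$.

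Every $\gamma(a)$ maps $N$ into itself, because $\lexp{b}{\gamma(a)}=(a*b)b$. Hence $\gamma(x)$ restricts to an automorphism of $N$, and sends $y$ to $y^{\varepsilon}$ with $\varepsilon=\pm1$. For all $m\in\Z$, we obtain
\[
x^{\circ 2m}=y^m,\qquad x^{\circ(2m+1)}=x\circ y^m=xy^{\varepsilon m}.
\]
If $\varepsilon=-1$, then $x^{\circ(2m+1)}=y^mx$. Therefore $y\cdot x^{\circ j}=x^{\circ(j+2)}$ and $x\cdot x^{\circ j}=x^{\circ(1-j)}$ for all $j$, which gives~\eqref{eq: two}. If $\varepsilon=1$, then $x^{\circ(2m+1)}=xy^m$, and the same computation in the opposite group of $(A,\cdot)$ gives~\eqref{eq: three}.
\end{proof}

Together with Example~\ref{ex: three}, this yields the full answer to Vendramin's problem.

\begin{corollary}
Up to isomorphism, there are exactly three skew braces with infinite cyclic multiplicative group.
\end{corollary}

\begin{remark}\label{rem: affine}
In the setting of Theorem~\ref{thm: main}, the map $b\mapsto x\circ b$ is an affine transformation of $(A,\cdot)$ with a single orbit. Conversely, let $T$ be such a transformation of an infinite group $(A,\cdot)$. The elements $T^i(1)$ are distinct and all powers of $T$ are affine, so $T^i(1)\circ b=T^i(b)$ defines a skew brace with multiplicative group $\Z$. The proof above thus also gives the infinite case of the theorem of Jonah and Schreiber~\cite{JS75}.
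\end{remark}

\section{The characterisation of brace blocks}\label{sec: blocks}

A skew brace $(A,\cdot,\circ)$ is a \emph{bi-skew brace} if $(A,\circ,\cdot)$ is a skew brace too~\cite{Chi19}. A \emph{brace block} is a family of group operations on one set, any two of which form a bi-skew brace~\cite{Koc22}. We work in the holomorph, as in~\cite{Car20} and~\cite[section 7]{CS22}. This removes the direct verification of~\eqref{eq: hom} made in the proof of~\cite[Theorem 6.2]{ST23}.

For a group $(A,\circ)$, let $\Hol(A,\circ)$ be the group of permutations $b\mapsto c\circ\alpha(b)$, with $c\in A$ and $\alpha\in\Aut(A,\circ)$. The stabiliser of $1$ in this group is $\Aut(A,\circ)$. If $\bullet$ is another group operation with identity $1$, then $(A,\circ,\bullet)$ is a skew brace exactly when all left translations of $\bullet$ lie in $\Hol(A,\circ)$; this only restates~\eqref{eq: brace}. We write $L_a$ for the map $b\mapsto a\cdot b$.

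The second part of the next lemma goes back to~\cite[Theorem 3.1]{Car20}.

\begin{lemma}\label{lem: hol}
Let $(A,\cdot,\circ)$ be a skew brace.
\begin{enumerate}
\item An automorphism $\alpha$ of $(A,\cdot)$ lies in $\Hol(A,\circ)$ if and only if $\alpha\gamma(b)\alpha^{-1}=\gamma(\alpha(b))$ for all $b\in A$.
\item $A$ is a bi-skew brace if and only if this holds for every $\alpha\in\gamma(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\alpha$ fixes $1$, it lies in $\Hol(A,\circ)$ if and only if it preserves $\circ$. For (1), it then suffices to compare
\[
\alpha(b\circ c)=\alpha(b)\cdot\lexp{c}{\alpha\gamma(b)}\quad\text{with}\quad\alpha(b)\circ\alpha(c)=\alpha(b)\cdot\lexp{c}{\gamma(\alpha(b))\alpha}.
\]
For (2), note that $L_a\gamma(a)$ is a left translation of $\circ$. Hence $L_a\in\Hol(A,\circ)$ if and only if $\gamma(a)\in\Hol(A,\circ)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.2]{ST23}}]\label{thm: pair}
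For $i=1,2$, let $(A,\cdot,\circ_i)$ be a bi-skew brace with gamma function $\gamma_i$. Then $(A,\circ_1,\circ_2)$ is a bi-skew brace if and only if
\begin{equation}\label{eq: block}
\gamma_i(a)\gamma_j(b)\gamma_i(a)^{-1}=\gamma_j(\lexp{b}{\gamma_i(a)})\qquad(a,b\in A)
\end{equation}
holds for $(i,j)=(1,2)$ and for $(i,j)=(2,1)$.
\end{theorem}

\begin{proof}
The left translations of $\circ_i$ are the maps $L_a\gamma_i(a)$, and $L_a\in\Hol(A,\circ_j)$ by assumption. So $(A,\circ_j,\circ_i)$ is a skew brace if and only if $\gamma_i(A)\subseteq\Hol(A,\circ_j)$. By Lemma~\ref{lem: hol}, this is~\eqref{eq: block}.
\end{proof}

\begin{corollary}[{\cite[Theorem 6.4]{ST23}}]
Let $(A,\cdot)$ be a group. Under~\eqref{eq: gamma}, the brace blocks $(\circ_i\mid i\in I)$ which contain the operation $\cdot$ correspond to the families $(\gamma_i\mid i\in I)$ of antihomomorphisms $(A,\cdot)\to\Aut(A,\cdot)$ which contain the trivial map and satisfy~\eqref{eq: block} for all $i,j\in I$.
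\end{corollary}

\begin{proof}
Let $\gamma_i\colon A\to\Aut(A,\cdot)$ be a map satisfying~\eqref{eq: block} with $j=i$. After the substitution $c=\lexp{b}{\gamma_i(a)}$, condition~\eqref{eq: hom} reads $\gamma_i(ac)=\gamma_i(c)\gamma_i(a)$. By Lemma~\ref{lem: hol}, the bi-skew braces $(A,\cdot,\circ_i)$ therefore correspond to the antihomomorphisms satisfying~\eqref{eq: block} with $j=i$. The operation $\cdot$ corresponds to the trivial map, and Theorem~\ref{thm: pair} deals with the pairs $i\ne j$.
\end{proof}

\end{document}
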